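\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tw}{\tilde\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\it #1}:}

\begin{document}

\title{``Gravity as the Weakest Force'' as a Black Hole Thermostat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been suggested that the weak gravity conjecture might brake the runaway at the end of black hole evaporation. In this letter, we derive a braking mechanism. We determine the late-time behavior of every solution of the semi-classical evaporation equations, with exact greybody factors, for Einstein--Maxwell theory coupled to finitely many massive Dirac fields. If some fermion has a charge larger than its mass, then every black hole of non-zero charge settles at one and the same temperature, set by the scale $gM_p$. Its luminosity then falls as $M^4$ and its mass as $t^{-1/3}$. If all the charged fermions strictly violate the conjecture, an extremal remnant forms instead. Only an exactly neutral hole runs away. At weak gauge coupling $g$, the braking takes hold far above the Planck mass.
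\end{abstract}
\newpage
\section*{}

A non-rotating black hole~\footnote{We work in four dimensions and in Planck units, with Gaussian charges, so that extremality is $|Q|=M$. Charge conjugation lets us take $Q\geq0$.} of mass $M$ and charge $Q$ has horizons at $r_\pm=M\pm\sqrt{M^2-Q^2}$. Its entropy, electric potential and temperature are \cite{Bek,Hawk}
\be
S=\pi r_+^2\;,\qquad \Phi=\frac{Q}{r_+}\;,\qquad T=\frac{1-\Phi^2}{4\pi r_+}\;.
\label{thermo}
\ee
A neutral hole gets hotter as it shrinks. Its luminosity grows like $M^{-2}$, and it arrives at the Planck scale in an explosion.

Medved \cite{Med} asked whether semi-classical physics offers a brake, and looked for one in the conjectures of Arkani-Hamed, Motl, Nicolis and Vafa (AMNV) \cite{AMNV}. The first of these requires a $U(1)$ theory of coupling $g$ to contain a particle whose charge is at least its mass. The second places the cutoff of the theory below $gM_p$. From the second, Medved argued that a species can be emitted only while $M>1/g$. He proposed that the resulting loss of species slows the evaporation. No rate was computed, and it was left as an assumption that the effect can beat the negative specific heat.

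Much has since been learned about charged holes. Large ones are driven towards extremality by neutral radiation until pair creation discharges them. They then approach the Schwarzschild solution along the attractor of Hiscock and Weems \cite{HW,Ong}. That analysis has been adapted to weakly coupled dark sectors \cite{SFSV}, but it treats the hole as much larger than the Compton wavelength of the charged particle. The most complete history available, by Brown, Iliesiu, Penington and Usatyuk \cite{BIPU}, includes quantum gravity near extremality and again ends in a Schwarzschild explosion. Closest to our subject is the work of Rakic \cite{Rakic}, who computed the emission of a massless charged scalar by near-extremal holes, including small ones with $M\lesssim1/g$. He treated the thermal and superradiant regimes separately, and found that in the latter the hole moves away from extremality.~\footnote{See also \cite{BJS} for discharge arguments in favor of the AMNV bound, and \cite{CSS} for extremal holes with $1\ll M\ll1/g$. A stable fixed point of an evaporation flow is known in another setting: scalar emission drives the spin parameter of a Kerr hole to a non-zero constant \cite{CHT}.}

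Our observation is that these two regimes meet at a stable equilibrium, and that every charged hole finds it. A hole with $M\ll1/g$ loses mass faster than charge, so it moves towards extremality, where the specific heat is positive. There, the emission of a quantum of energy $\omega$ and charge $q$ removes the heat $\omega-q$. This is negative for $m<\omega<q$, a range that exists just when gravity is the weaker force. Such quanta warm the hole and all others cool it. Both rates turn out to scale with the same power of $r_+$, so they balance at a temperature that does not depend on the size of the hole. As the hole shrinks at this fixed temperature, its quanta fit inside it less and less well, and the luminosity dies away. We will now prove this.

\bigskip

Our model contains the graviton, the photon and a finite number of massive Dirac fields, at least one of them charged. The label $i$ runs over particles and antiparticles separately, and the ratios $q_i/g$ and $m_i/g>0$ are held fixed. We call a species {\it super-extremal} if $q_i>m_i$. With $\tw=\omega-q_i\Phi$, the emission rates are \cite{Hawk,Gib,Page}
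\be
dN_i=\frac{d\omega}{2\pi}\,\frac{1}{e^{\tw/T}+1}\sum_{\kappa=\pm1,\pm2,\dots}2|\kappa|\,\Gamma_{i\kappa}(\omega)\;,\qquad\omega>m_i\;,
\label{rate}
\ee
where $\Gamma_{i\kappa}$ is the exact transmission probability of the partial wave $\kappa$. Schwinger discharge is included, as the range $\tw<0$. The hole evolves according to
\be
-\dot M=L=L_0+\sum_i\int\omega\,dN_i\;,\qquad
-\dot Q=J=\sum_iq_i\int dN_i\;,
\label{flow}
\ee
where $L_0$ is the power in photons and gravitons. These standard equations are our only physical input; we return to their range of validity at the end. Below, $c$ and $C$ denote positive constants that may change from line to line. They depend only on the above ratios and on quantities declared to be fixed.

Let us set up the scattering problem, dropping the label $i$. Put $\Delta=(r-r_+)(r-r_-)$ and $a=(r_+-r_-)/2=2\pi Tr_+^2$. Define $\xi>0$ by $r=M+a\cosh\xi$, so that $\sqrt\Delta=a\sinh\xi$. With a prime denoting $d/d\xi$, the radial Dirac equation \cite{Chandra,Page} has the real form
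\be
F'=\kappa F+AG\;,\qquad G'=-\kappa G-BF\;,
\label{dirac}
\ee
where $A=E+mr$, $B=E-mr$ and $E=r(\omega r-qQ)/\sqrt\Delta$. We will use the abbreviations
\[
K=|\kappa|\;,\qquad k=\sqrt{\omega^2-m^2}\;,\qquad b=\frac{\tw}{2\pi T}\;,\qquad\eps=r_+(\omega+T)\;.
\]
Since $\omega>m$, we have $|q|\leq C\omega$, and hence
\be
E=\frac{b}{\sinh\xi}+(\omega r+\tw r_+)\tanh\frac\xi2=\frac{b}{\sinh\xi}+\omega r+O(\eps)\;.
\label{E}
\ee
The squared flux-normalized amplitudes of a real solution at the two ends are
\be
N_0=\lim_{\xi\to0}\,(F^2+G^2)\;,\qquad
N_\infty=\lim_{r\to\infty}\frac{(\omega-m)F^2+(\omega+m)G^2}{k}\;.
\label{norms}
\ee
The Wronskian is constant, so these two quadratic forms have the same determinant. If $\lambda\geq1$ is the largest value of $N_\infty/N_0$, the usual transfer-matrix formula reads~\footnote{Bounding greybody factors through the transfer matrix is an idea of Visser \cite{Visser}. We need bounds of a different kind from his, uniform up to extremality and down to the mass threshold.}
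\be
\Gamma=\frac{4}{2+\lambda+\lambda^{-1}}\;,\qquad\text{so that}\qquad\frac1\lambda\leq\Gamma\leq\frac4\lambda\;.
\label{Gamma}
\ee

Two simple facts control the amplitude. First, $\log(F^2+G^2)$ changes at a rate of at most $2(K+mr)$. Second, the quantity $I=F^2+G^2+(mr/E)(G^2-F^2)+2(\kappa/E)FG$ obeys
\be
I'=(mr/E)'\,(G^2-F^2)+2(\kappa/E)'\,FG\;.
\label{adiab}
\ee
The ratio $I/(F^2+G^2)$ lies between $1-\sigma$ and $1+\sigma$, where $\sigma=\sqrt{\kappa^2+m^2r^2}/|E|$. The squares of $mr/E$ and $\kappa/E$ are rational functions of $r$ of degree at most four, so they have a bounded number of monotonic pieces. We thus obtain an {\it adiabatic rule}: across any interval on which $\sigma\leq\sigma_0\leq1/2$, the quantity $F^2+G^2$ changes by a factor between $e^{-C\sigma_0}$ and $e^{C\sigma_0}$.

For $r\geq R\gg r_+$, the total variation of $mr/E$ and $\kappa/E$ is $O((K+\eps)/\omega R)$, while $1-m/\omega\geq k^2/2\omega^2$. Hence, evaluating the expressions in (\ref{norms}) at $\xi=\xi_c\leq1$ and at $r=R$, instead of taking the limits, causes relative errors
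\be
O\big((K+\eps)\,\xi_c\big)\qquad\text{and}\qquad O\big((K+\eps)\,\omega/k^2R\big)
\label{trunc}
\ee
whenever these are small. In particular, $\Gamma$ is continuous in all its parameters for $k,T>0$.

\head{Lemma 1} For all $Q<M$ and $\omega>m$,
\be
\Gamma_\kappa\leq\left(C\eps^2/K\right)^{2K}\;.
\label{bound}
\ee
Together with $\Gamma\leq1$, this gives $\sum_\kappa K\Gamma_\kappa\leq C\eps^4$ and $\sum_{K\geq2}K\Gamma_\kappa\leq C\eps^8$. Also, $\Gamma_1\geq c$ if $r_+\omega$ has a fixed upper bound and $r_+k$, $r_+|\tw|$ have fixed positive lower bounds.

\head{Proof of 1} Fix a small number $\theta$ and then a large number $D$. We may assume that $K\geq D(\eps+\eps^2)$, since otherwise the right side of (\ref{bound}) exceeds one for large $C$. It suffices to find one real solution with a large $N_\infty/N_0$. Define $\xi_1$ and $\xi_2$ by
\[
\sinh\xi_1=1+\frac{|b|}{\theta K}\;,\qquad r(\xi_2)=\frac{\theta K}{\omega}\;.
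\]
At $\xi_1$ we have $r\leq2r_+$ and $\sqrt\Delta\leq Cr_+\eps$. The length $\Xi=\xi_2-\xi_1$ therefore satisfies $e^\Xi\geq cK/\eps^2$. At $\xi_1$, take $(F,G)=(1,0)$ if $\kappa>0$ and $(F,G)=(0,1)$ if $\kappa<0$. We follow this solution through three zones.

Near the horizon, where $\sinh\xi\leq|b|/4K$, equation (\ref{E}) gives $\sigma\leq1/2$ and the adiabatic rule applies. The rest of $(0,\xi_1)$ has bounded length. Thus $N_0\leq C^K$.

On $[\xi_1,\xi_2]$ we have $|b|/\sinh\xi\leq\theta Ke^{\xi_1-\xi}$ and $|A|,|B|\leq4\theta K$. Call the component that starts at $1$ dominant, and let $z$ be the ratio of the other component to it. Then
\[
z'=-2Kz-B-Az^2\quad(\kappa>0)\;,\qquad z'=-2Kz+A+Bz^2\quad(\kappa<0)\;,
\]
so $|z|\leq4\theta$ throughout. The logarithm of the dominant component grows at a rate of at least $K-\max(|A|,|B|)$. Since $(r-r_+)\,d\xi\leq dr$, its value $Z$ at $\xi_2$ obeys
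\be
\log Z\geq(K-C\eps)\,\Xi-CK\geq K\log(K/\eps^2)-CK\;,
\label{Z}
\ee
where we used $\eps\log(K/\eps^2)\leq K+1$.

For $\xi\geq\xi_2$ we have $r\geq\theta Dr_+$ and $A=(\omega+m)r\,[1+O(r_+/r)]$. Put $u=F/\sqrt A$ and $\nu=A'/2A=\frac12+O(r_+/r)$. We claim that
\be
u'/u\geq K/4\qquad\text{and}\qquad u^2\geq cZ^2/K\qquad\text{at }\xi_2\;.
\label{entry}
\ee
For $\kappa>0$, this follows from $u'/u=K-\nu+Az$ and $F=Z$. For $\kappa<0$, we have $u'/u=A/z-K-\nu$ and $F=zZ$. Insert $A(\xi)=A(\xi_2)e^{\xi-\xi_2}+O(\eps)+O(\theta Ke^{\xi_1-\xi})$ into the equation for $z$ and integrate, to find
\[
z(\xi_2)=\frac{A(\xi_2)}{2K+1}+O\big(\theta^3+\eps/K+e^{-\Xi}\big)\;.
\]
The first term is of order $\theta$, and the last two errors are as small as we please for large $D$. This proves (\ref{entry}), and we may take $u(\xi_2)>0$.

In the outer zone, (\ref{dirac}) becomes $u''+Wu=0$ with $W=AB-(\kappa-\nu)^2+\nu'$. Let $\rho=ae^\xi/2$, so that $r=\rho+M+a^2/4\rho$. Expanding in the convergent powers of $r_+/\rho$ gives
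\[
W=k^2\rho^2+2\beta\rho-(\kappa-\tfrac12)^2+w\;.
\]
Here $\beta$ is a constant, and $w$, $w'$, $w''$ are $O(\eps^2+Kr_+/\rho)$, hence smaller than $K^2/100$. It follows that $W'\geq W+K^2/5$. Since $W(\xi_2)<0$, the function $W$ has a single zero $\xi_3$, beyond which it increases. Both $u$ and $u'$ increase up to $\xi_3$, and $u'^2+Wu^2$ increases afterwards.

Let $\eta=\max(0,-\beta)/k$ and $\Omega=K+\eta$. Then $u'(\xi_3)\geq c\,\Omega\,u(\xi_2)$. For $\eta\leq K$ this follows from (\ref{entry}). For $\eta>K$, it follows by integrating $u''\geq\frac34\eta^2u$ over the interval $\eta/2\leq k\rho\leq\eta$, which lies between $\xi_2$ and $\xi_3$.

Let $\xi_4$ be the point where $W=\Omega^2$. Beyond it, $k^2\rho^2\leq2(k^2\rho^2+2\beta\rho)+4\eta^2\leq CW$, so $\chi=W'/4W$ and $\chi'$ are bounded. As in the Liouville--Green method \cite{Olver}, consider
\[
Y=\frac{(u'+\chi u)^2+Wu^2}{\sqrt W}\;,\qquad Y'=\frac{2(\chi'-\chi^2)\,u\,(u'+\chi u)}{\sqrt W}\;.
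\]
We have $|Y'|\leq CY/\sqrt W$ and $W\geq\Omega^2e^{\xi-\xi_4}$. Therefore
\[
N_\infty=Y(\infty)\geq c\,Y(\xi_4)\geq c\,u'(\xi_3)^2/\Omega\geq cZ^2\;.
\]
With (\ref{Z}), $N_0\leq C^K$ and (\ref{Gamma}), this proves (\ref{bound}).

For the lower bound, the adiabatic rule covers a region $\sqrt\Delta\leq cr_+$, and (\ref{trunc}) covers a region $r\geq Cr_+$. In between, both the length in $\xi$ and $mr$ are bounded. So $\lambda\leq C$. \hfill$\square$

\head{Lemma 2} The power $L_0$ is continuous for $Q<M$, and $L_0\leq C\,T^2(r_+T)^{22/5}$.

\head{Proof of 2} Let $f=\Delta/r^2$ and $dx=dr/f$. The mixed photon--graviton modes obey $u_{xx}+(\omega^2-fU/r^2)u=0$, with \cite{Mon,Chandra}
\[
U=\ell(\ell+1)-\frac{3M}{r}+\frac{4Q^2}{r^2}\pm\frac1r\sqrt{9M^2+4Q^2(\ell-1)(\ell+2)}\;.
\]
Here $\ell\geq1$ for the upper sign and $\ell\geq2$ for the lower. The two parities have equal transmission, so each mode contributes $2(2\ell+1)\int\omega\Gamma\,d\omega/[2\pi(e^{\omega/T}-1)]$ to $L_0$. Formula (\ref{Gamma}) holds with the end values of $N=\omega u^2+u_x^2/\omega$, and $|d\log N/dr|\leq C\ell^2/\omega r^2$. This also gives the continuity of $\Gamma$.

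The function $v=u/r$ satisfies $(\Delta v_r)_r=(U-rf_r-\omega^2r^4/\Delta)\,v$. The square root in $U$ is at most $(2\ell+1)M$. With $y=M/r\leq1$, positivity of $f$ gives $Q^2/r^2\geq\max(0,2y-1)$. Thus, for $\ell\geq2$,
\[
U-rf_r\geq\ell(\ell+1)-(2\ell+6)y+6\max(0,2y-1)\geq\ell^2/4\;.
\]
For $\ell=1$ we have $U-rf_r=2-2y+6Q^2/r^2\geq1$.

Put $p=\max(3/5,\ell/4)$ and fix a large $D$. We will show that
\be
\Gamma\leq(C\eps^2/\ell)^{2p+1}\;.
\label{boson}
\ee
This is trivial unless $\omega r_+\leq\ell/2D$. In that case, let $r_1=r_++D\omega r_+^2/\ell$ and $r_2=\ell/D\omega$. Outside $[r_1,r_2]$, $N$ changes by a factor of at most $C^\ell$. Inside, $\omega r^2/\sqrt\Delta\leq3\ell/D$, so the coefficient of $v$ is at least $p(p+1)$.

The function $v_0=[(r-r_-)/(r_1-r_-)]^p$ obeys $(\Delta v_{0r})_r\leq p(p+1)v_0$. By Sturm comparison, the solution with the same data as $v_0$ at $r_1$ stays above $v_0$. For this solution, $N(r_1)\leq C\omega r_+^2$. Since $r_1-r_-\leq C\eps r_+$, we also have $N(r_2)\geq\omega r_2^2\,(c\ell/\eps^2)^{2p}$. This proves (\ref{boson}). Hence $\sum(2\ell+1)\Gamma\leq C\eps^{22/5}$, and the lemma follows on integrating over $\omega$. \hfill$\square$

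\medskip
By these bounds and dominated convergence, $L>0$ and $J$ are finite and continuous for $|Q|<M$. So (\ref{flow}) has solutions for all initial data. We next need the rates for a small, cold hole. Let $H=L-\Phi J=-T\dot S$ be the heat that the hole loses per unit time. With $n_T(y)=(y^2+\pi^2T^2)/(e^{y/T}+1)$, define
\begin{align}
{\cal H}(T)&=\sum_i\int_{m_i}^\infty\omega\sqrt{\omega^2-m_i^2}\;(\omega-q_i)\,n_T(\omega-q_i)\,d\omega\;,\label{calH}\\
{\cal P}(T)&=\sum_i\int_{m_i}^\infty\omega^2\sqrt{\omega^2-m_i^2}\;n_T(\omega-q_i)\,d\omega\;.\label{calP}
\end{align}

\head{Lemma 3} Let $\Lambda=T+g$. As $r_+\Lambda\to0$, uniformly in $T/g$,
\be
H=\frac8\pi r_+^4\left[{\cal H}(T)+o(\Lambda^6)\right]\;,\quad
L=\frac8\pi r_+^4\left[{\cal P}(T)+o(\Lambda^6)\right]\;,\quad
J=O(r_+^4\Lambda^6)\;.
\label{small}
\ee

\head{Proof of 3} The greybody factors are unchanged if $\omega$, $m$, $q$ are multiplied by a number and $M$, $Q$ are divided by it. So we may set $\Lambda=1$ and consider a sequence with $r_+\to0$ along which $T$ and $g$ converge. Then $\Phi\to1$. By Lemmas 1 and 2, only the fermion modes $\kappa=\pm1$ contribute at order $r_+^4$, and dominated convergence applies to them. It remains to show, for fixed $\omega$ with non-zero limiting values of $k$ and $\tw$, that~\footnote{For $m=q=0$, this agrees with the known low-frequency result; see equation (13) of \cite{BK} with $s=l=1/2$.}
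\be
\Gamma_{\pm1}=4r_+^4\,k\,(\omega\pm m)\,(\tw^2+\pi^2T^2)\,[1+o(1)]\;.
\label{grey}
\ee
The substitution $(F,G)\to(G,-F)$ reverses the signs of $\kappa$ and $m$, so we take $\kappa=1$. Let $\Sigma=\psi_1\psi_1^T+\psi_2\psi_2^T$, where the $\psi_j=(F_j,G_j)^T$ are real solutions that are orthonormal for $N_0$. Then $\lambda+\lambda^{-1}=N_\infty(\psi_1)+N_\infty(\psi_2)$.

Consider first the throat equation, in which $A=B=b/\sinh\xi$. Direct substitution shows that its matrix $\Sigma$ is given by
\[
\Sigma_{11}=1+\gamma e^\xi\sinh\xi\;,\quad\Sigma_{22}=1-\gamma e^{-\xi}\sinh\xi\;,\quad\Sigma_{12}=-2b\gamma\sinh\xi\;,
\]
where $\gamma=2/(1+4b^2)$. At the point $\sinh\xi=|b|/D$, with $D$ large and fixed, the adiabatic rule shows that the true matrix and the throat matrix are both $1+O(1/D)$. From there to $r=\sqrt{r_+}$, the length $\Xi$ is such that $e^\Xi$ is of order $r_+^{-3/2}$. On this interval the coefficients of the two equations differ by $O(r)$, whose integral over $\xi$ tends to zero. The throat propagator from $\xi$ to $\xi+s$ has norm at most $e^s$. By Gronwall's inequality, the two propagators over the whole interval differ by $o(e^\Xi)$. Hence, at $r=\sqrt{r_+}$,
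\[
\frac{r_+^4}{r^2}\,\Sigma=\frac{{\rm diag}(1,0)}{\tw^2+\pi^2T^2}+O(1/D)+o(1)\;.
\]

Now use $r$ as the variable. Between $\sqrt{r_+}$ and a fixed $R$, the coefficients differ from those of the free Dirac equation in flat space by $O(r_+/r^2+r_+/r)$, and the integral of this tends to zero. The flat propagator from $r_1$ to $r_2>r_1$ has norm $O(r_2/r_1)$. So the solution with data $(r,0)$ at $r=\sqrt{r_+}$ converges to the regular flat solution, $F=\sin(kr)/k$, which has $N_\infty=1/[k(\omega+m)]$. Finally, let $R\to\infty$ using (\ref{trunc}), and let $D\to\infty$. Equation (\ref{Gamma}) then gives (\ref{grey}). \hfill$\square$

\medskip
We must also make sure that a hole cannot shed all of its charge before it becomes small.

\head{Lemma 4} Fix $\Phi_1<1$ and an upper bound on $gr_+$. For $\Phi\leq\Phi_1$,
\be
L\geq\frac{c}{r_+^2}\;,\qquad|J|\leq\frac{Cg}{r_+}\;,\qquad
|J|\leq\frac{Cg^2Q}{r_+}\,\log\left(2+\frac{1}{gQ}\right)\;.
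\label{current}
\ee

\head{Proof of 4} Rescale to $r_+=1$. Then $c\leq T\leq1/4\pi$ and $g\leq C$, and the first two bounds follow from Lemma 1. For the third, hold the geometry fixed and treat $\alpha=qQ$ as a parameter in $[-\alpha_0,\alpha_0]$, where $\alpha_0=|q|Q$. Lemma 1 holds throughout this range. We must show that the number fluxes at $\alpha=\pm\alpha_0$ differ by $O(\alpha_0\log(1/\alpha_0))$ when $\alpha_0$ is small.

The Fermi factor and its $\alpha$-derivative are $O(e^{-c\omega})$, so the change in that factor contributes $O(\alpha_0)$. By Lemma 1, the modes with $k<\alpha_0$, $\omega>1/\alpha_0$ or $K>1/\alpha_0$ also contribute $O(\alpha_0)$. For the other modes, cut the problem off at $\xi_c=\alpha_0^2$ and $R=\alpha_0^{-5}$. By (\ref{trunc}), the resulting probability is $\hat\Gamma=\Gamma\,[1+O(\alpha_0)]$.

Now $\hat\Gamma$ is the transmission probability of a real, self-adjoint Dirac Hamiltonian on the $x$-line. This is obtained by writing (\ref{dirac}) in the coordinate $x$ between the cutoffs, and continuing it as a free massless equation on the left and a free equation of mass $m$ on the right. Its potentials are $O(K)$, and $\alpha$ enters only through the term $\alpha/r$ between the cutoffs. Let $\varphi_1$ and $\varphi_2$ be its scattering states of unit incident flux. First-order perturbation theory for the transmission amplitude gives
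\[
|\partial_\alpha\hat\Gamma|\leq\hat\Gamma^{1/2}\int\left(|\varphi_1|^2+|\varphi_2|^2\right)\frac{dx}{r}\;,
\]
where the integral is between the cutoffs.

Any $\varphi$ in the spectral subspace of an interval $[j,j+1]$, with $j\geq0$, satisfies $|\varphi(x)|^2\leq2\|\varphi\|\,\|\varphi_x\|\leq C(K+j)\|\varphi\|^2$. The kernel of the spectral projector is therefore $O(K+j)$ on the diagonal. So the integral of $|\varphi_1(x)|^2+|\varphi_2(x)|^2$ over those frequencies is $O(K+j)$, uniformly in $x$. Moreover, $\int dx/r=O(\log(1/\alpha_0))$. Using Lemma 1 for $\hat\Gamma^{1/2}$, we find that the remaining change in the flux is at most
\[
C\alpha_0\log(1/\alpha_0)\sum_{j,K}e^{-cj}\,K(K+j)\,\min\left\{1,\left[C(1+j)^2/K\right]^{K}\right\}\;.
\]
The sum converges. \hfill$\square$

\medskip
The first AMNV conjecture enters through the sign of ${\cal H}$.

\head{Lemma 5} The function ${\cal H}(T)/T^2$ is strictly increasing, and ${\cal H}(T)/T^6$ has a positive limit as $T\to\infty$. If no species is super-extremal, then ${\cal H}>0$ for all $T>0$. Otherwise ${\cal H}(0)<0$, and ${\cal H}$ has a unique zero $T_*$, which obeys
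\be
0<T_*<\frac2\pi\,\max_i\,(q_i-m_i)\;.
\label{Tstar}
\ee

\head{Proof of 5} We have $n_T(y)/T^2=\phi(y/T)$, where $\phi(s)=(s^2+\pi^2)/(e^s+1)$. The logarithmic derivative of $\phi$ is $2s/(s^2+\pi^2)-1/(1+e^{-s})$. This is plainly negative for $s\leq0$, and it is below $1/\pi-1/2$ for $s>0$. Thus $y\,n_T(y)/T^2$ is strictly increasing in $T$ for either sign of $y$. The large-$T$ limit follows by scaling $\omega$. The statements about signs hold because only the ranges $m_i<\omega<q_i$ contribute negatively to (\ref{calH}), and only these survive at $T=0$.

For the upper bound, put $\tau=\pi T$ and $\delta=\max_i(q_i-m_i)$. The weight $\omega k$ is increasing in $\omega$. So the term of a super-extremal species is at least a positive multiple of
\[
\int_0^\infty y\,n_T(y)\,dy-\int_0^\delta y(y^2+\tau^2)\,dy=\frac{17\tau^4}{120}-\frac{\delta^4}{4}-\frac{\tau^2\delta^2}{2}\;.
\]
At $\tau=2\delta$, this equals $\delta^4/60>0$. \hfill$\square$

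\medskip
We can now give our main result.

\head{Theorem} Consider any maximally extended solution of (\ref{flow}) with $0\leq Q(0)<M(0)$.
\begin{itemize}
\item[(i)] If $Q(0)=0$, the hole stays neutral, and $T$ diverges in a finite time.
\item[(ii)] If $Q(0)>0$ and some species is super-extremal, the solution exists for all time. As $t\to\infty$,
\be
T\to T_*\;,\qquad\frac QM\to1\;,\qquad\frac{L}{M^4}\to\frac8\pi{\cal P}(T_*)\;,\qquad
t\,M^3\to\frac{\pi}{24\,{\cal P}(T_*)}\;.
\label{main}
\ee
None of these limits depends on the initial data.
\item[(iii)] If $Q(0)>0$ and no species is super-extremal, the solution exists for all time and $T\to0$. If $m_i>|q_i|$ for every $i$, then $M$ and $Q$ have a common positive limit.
\end{itemize}

\head{Proof of the theorem} The mass decreases to some limit $M_\infty\geq0$. Fix any $\Phi_1\in(0,1)$. While $0<\Phi\leq\Phi_1$, Lemma 4 gives
\be
\left|\frac{d}{dM}\log\log\left(2+\frac1{gQ}\right)\right|\leq Cg^2r_+\;.
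\label{osgood}
\ee
The right side is bounded, so $Q$ can neither reach zero nor leave it. For $Q=0$ we have $\dot M\leq-c/M^2$, which proves (i). From now on $Q>0$, and we write $X=M-Q$. Then
\be
\dot X=-L_0-\sum_i\int(\omega-q_i)\,dN_i\;.
\label{X}
\ee

Suppose first that $M_\infty>0$. Near extremality, $X$ is then comparable to $T^2$. For $\Phi\geq1/2$, a quantum with $\omega>q_i$ has $\tw\geq(\omega-q_i)/2$. By Lemmas 1 and 2, the negative contributions to (\ref{X}) are therefore $O(T^2)$. Thus $\dot X\geq-CX$, extremality is not reached in a finite time, and the solution exists forever. Also, $X$ cannot stay bounded away from zero, because $L$ would then be bounded below.

If some species is super-extremal, choose a closed interval of frequencies inside $(m_i,q_i)$. For $\Phi$ near $1$, the Fermi factor there exceeds $1/2$, and $\Gamma_1\geq c$ by Lemma 1. Then $\dot X\geq c-CX$ for small $X$, which keeps $X$ away from zero. So $M_\infty>0$ is impossible in case (ii). In case (iii), $X$ is decreasing. It must tend to zero, and so must $T$.

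Suppose next that $M_\infty=0$. The first law and (\ref{thermo}) give
\be
r_+\dot\Phi=\frac{2\Phi H}{1-\Phi^2}-J\;,\qquad
2\pi r_+^2\,\dot T=\Phi J-\frac{3\Phi^2-1}{1-\Phi^2}\,H\;.
\label{PhiT}
\ee
At $\Phi=\Phi_1$, Lemma 4 shows that $r_+\dot\Phi\geq c/r_+^2-Cg/r_+$, which is positive once $r_+$ is small. From then on, the level $\Phi_1$ can only be crossed upwards. The hole cannot remain below this level, since (\ref{osgood}) would then keep $Q$ away from zero while $M\to0$. As $\Phi_1$ was arbitrary, $\Phi\to1$. Hence $r_+\Lambda\to0$, and Lemma 3 turns (\ref{PhiT}) into
\be
\dot T=-\frac{2r_+}{\pi^3\,T}\left[{\cal H}(T)+o(\Lambda^6)\right]\;.
\label{thermostat}
\ee

Let us set $T_*=0$ in case (iii), and fix a small $\varepsilon>0$. By Lemma 5, ${\cal H}\geq c\Lambda^6$ for $T\geq T_*+\varepsilon$. In case (ii), we also have ${\cal H}\leq-c\Lambda^6$ for $T\leq T_*-\varepsilon$. At late times, then, $T$ decreases in the first range and increases in the second. In particular, $T$ is bounded, and (\ref{small}) gives $L\leq CM^4$. It follows that the solution exists forever and that $M\geq c(1+t)^{-1/3}$, with constants that may now depend on the solution. Thus $\int r_+\,dt$ diverges, and (\ref{thermostat}) forces $T\to T_*$. In case (ii), the remaining limits in (\ref{main}) follow from (\ref{small}), $r_+/M\to1$ and $d(M^{-3})/dt=3L/M^4$.

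Finally, let $m_i>|q_i|$ for every $i$. Each quantum has $\omega-q_i\geq c|q_i|$, so that $-\dot X\geq c|J|$. If $M_\infty$ were zero, integrating from $t$ to infinity would give $X\geq cQ$, contradicting $\Phi\to1$. Hence $M_\infty>0$, and we have already seen that $X\to0$. \hfill$\square$

\bigskip

As an illustration, take a single Dirac field of charge $g$ and let $m/g\to0$. With $s=(\pi T/g)^2$, the integrals are elementary:
\[
{\cal H}=\frac{g^6}{1260}\left(457s^3+357s^2-105s-21\right)\;,\qquad
{\cal P}={\cal H}+\frac{g^6}{30}\left(17s^2+10s+1\right)\;.
\]
The positive root of the cubic is $s\simeq0.3312$. Restoring the Planck mass, we find
\be
T_*\simeq0.183\,gM_p\;,\qquad L\simeq0.52\,g^6\,\frac{M^4}{M_p^2}\;.
\ee
The scale $gM_p$ of the second AMNV conjecture has thus emerged as a temperature, although no cutoff was imposed.

It is natural to worry that the limits in (\ref{main}) are reached only after the equations have ceased to apply. The semi-classical description of a near-extremal hole fails when $T\lesssim M^{-3}$ \cite{PSSTW,BIPU}, which for $T=T_*$ means $M\lesssim g^{-1/3}$. However, the equations (\ref{flow}) are independent of $g$ when written in terms of $gM$, $gQ$ and $g^3t$. So fix any initial values of $gM$ and $gQ>0$, and any tolerance. The limits in (\ref{main}) then hold to that tolerance for all $M\leq c/g$, with $c$ independent of $g$. As $g\to0$, the brake therefore operates throughout the parametrically large window
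\be
g^{-1/3}\ll M/M_p\ll g^{-1}\;.
\label{window}
\ee
Its upper end is the scale singled out in \cite{Med}. At its lower end, the luminosity is smaller than that of a Schwarzschild hole of the same mass by a factor of order $g^4$. For ordinary electromagnetism, where $g\simeq0.085$, the window is essentially empty. There is thus no conflict with the histories found in \cite{Page,HW,BIPU}.

The matter content is a real restriction. In the window (\ref{window}), the typical quanta have energies of order $gM_p$, but the inverse horizon radius is larger than this. If the second AMNV conjecture is realized by an infinite tower of charged states \cite{HRR}, that tower would have to be included in (\ref{flow}), and our theorem does not cover it. Nor does it cover light scalars, whose greybody factors are less suppressed than (\ref{grey}). We have also taken the hole to be isolated, and have neglected its spin, the fluctuations of its charge and the interactions among the emitted particles.

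To summarize, the brake sought in \cite{Med} exists in this class of theories, and it follows from the first AMNV conjecture in its strict form. It acts on every hole with a non-zero charge, though not on the exactly neutral hole for which it was proposed. The temperature levels off at $T_*$, and the luminosity falls as $M^4$ instead of growing as $M^{-2}$.

The theorem also bears on the remnant problem. It was argued in \cite{Med} that a useful brake should slow the evaporation without stopping it, since a complete stop would leave stable remnants. Parts (ii) and (iii) show that the weak gravity inequality is what separates these two outcomes. When it is violated, the hole freezes. When it holds strictly, the hole stays warm and keeps shrinking for as long as the semi-classical equations apply.

Lastly, the mechanism has a distinctive signature. A braked hole emits each species with a spectrum of fixed shape, proportional to $\omega k\,n_{T_*}(\omega-q_i)$, while its brightness fades as $t^{-4/3}$. By (\ref{Tstar}), a measurement of its temperature would give a lower bound on the margin by which gravity is the weakest force.

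\end{document}
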